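\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\xb}{\bar x}

\begin{document}

\title{THE $b$-QUARK MASS AT THE $Z$ PEAK FROM RATIOS\\
IN WHICH SOFT RADIATION CANCELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ratios of $b$-quark to light-quark observables in $Z$ decays are studied
to all orders in $\alpha_s$. At small $y_c$ the mass effect in the Cambridge
two- and three-jet rates is reduced to two functions that are free of large
logarithms and depend on the running mass at $m_Z\sqrt{y_c}$. Their one-loop
term is found in closed form. A ratio of exponential moments of the
hemisphere masses is then proposed, which probes the same scale with a much
larger signal. The leading hadronization corrections cancel in it, and
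published two-loop results fix it at next-to-next-to-leading order. Its
next-to-leading term and, to all orders, its leading light-flavour terms are
calculated with full mass dependence. The latter have no linear or quadratic
renormalon.
\end{abstract}

\section{Introduction}

The bottom-quark mass is measured at the $Z$ peak by comparing the three-jet
rates of $b$ and light quarks~\cite{BRS} with next-to-leading order (NLO)
calculations~\cite{NLO}. Rodrigo, Santamaria and Bilenky~\cite{RSB} showed
that the Cambridge algorithm~\cite{Cam} reduces the scale dependence of the
extracted $m_b(m_Z)$ to $\pm50$~MeV, from $\pm200$~MeV for Durham. The final
DELPHI three-jet analysis~\cite{DELPHI} assigned errors of $120$~MeV to
theory and $190$~MeV to hadronization. Other jet
multiplicities~\cite{DELPHI2} and event-shape moments~\cite{ALEPH} have also
been measured, and the average from three-jet rates is
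$m_b(m_Z)=2.82\pm0.28$~GeV~\cite{Snowmass}.

At a future $Z$ factory the method will be limited by hadronization and by
the missing next-to-next-to-leading order (NNLO)~\cite{Snowmass}. The total
width into $b$ quarks is known to higher orders, but depends only weakly on
the mass. The logarithms of the resolution parameter $y_c$ have been summed
at next-to-next-to-leading logarithmic (NNLL) accuracy for the massless
two-jet rate~\cite{BMMZ}. For massive quarks, the resummed jet
rates~\cite{KR} and the recent parton showers~\cite{PanScales} are
next-to-leading logarithmic (NLL).

Soft radiation at angles much larger than $m_b/m_Z$ does not feel the mass of
the primary quark. This is the familiar reason why massive and massless
amplitudes differ by a universal factor~\cite{MM}. If the soft radiation also
enters an {\it observable} as a factor, it drops out of the ratio of $b$ to
light events. In section~2 we use this to sum all the logarithms in the mass
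dependence of the Cambridge rates. In sections~3 to~5 we apply it to an
observable whose mass dependence starts at tree level, which gains one
perturbative order.

We take the standard soft-collinear factorization of QCD as given. We write
$Q=m_Z$, $a=\alpha_s(\mu)/\pi$, $\beta_0=(11-2N_F/3)/4$ and $C_F=4/3$. The pole
mass is $M$, the $\MS$ mass is $m=m_b(\mu)$, and $\gamma$ is Euler's constant.
Events are labelled by the flavour that couples to the $Z$, so both samples
contain secondary $b\bar b$ pairs. We compare $b$ with $d$, which has the same
couplings. Using $u,d,s$ instead multiplies the two-jet ratios below by a
constant $1+{\cal O}(\alpha_s^2)$, due to the triangle diagrams.

\section{Cambridge jet rates and the scale of the measured mass}

The Cambridge algorithm selects the pair of objects with the smallest
$v_{ij}=2(1-\cos\theta_{ij})$. If $y_{ij}=\min(E_i^2,E_j^2)\,v_{ij}/Q^2<y_c$
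their momenta are added. Otherwise the softer one is frozen as a jet. Let
$R_n^q$ be the $n$-jet fraction, $k_t=Q\sqrt{y_c}$ and $\xi=m_b^2(k_t)/k_t^2$.
At $y_c=0.005$ one has $k_t=6.4$~GeV and $\xi\simeq0.35$, so the relevant limit
is $y_c\to0$ at fixed $\xi$. We show that in this limit, to all orders and up
to power corrections,
\begin{equation}
\frac{R_2^b}{R_2^d}=\rho\bigl(\xi,a(k_t)\bigr)~,\qquad
\frac{R_3^d}{R_2^d}-\frac{R_3^b}{R_2^b}=\omega\bigl(\xi,a(k_t)\bigr)~,
\label{eq:rho}
\end{equation}
with no other dependence on $Q$ or $y_c$. The usual three-jet ratio is then
\begin{equation}
R_3^{bd}=\frac{R_3^b}{R_3^d}
=\rho\left(1-\omega\,\frac{R_2^d}{R_3^d}\right)~.
\label{eq:R3}
\end{equation}
All its large logarithms sit in the measurable light-quark ratio
$R_2^d/R_3^d$.

A two-jet event consists of two collinear sectors, with energies of order $Q$
and angles of order $\sqrt{y_c}$, and of soft particles with momenta of order
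$k_t$. At leading power the matrix element factorizes into these sectors and a
massless hard coefficient, and the soft particles couple to two light-like
Wilson lines~\cite{SCETm}. We must check that the jet definition also
factorizes, as was noted for the massless two-jet rate in~\cite{BMMZ}.

Pairs within a collinear sector have $v_{ij}={\cal O}(y_c)$, so they are
treated first. The harder member of a pair always survives. Each sector
therefore ends as one energetic object along the jet axis, after freezing some
number of jets. In the later steps, $v_{ij}$ and $y_{ij}$ for a soft object and
this survivor depend only on the energy of the soft object and its angle to
the axis. The two survivors never merge with each other. Hence the number of
jets is two plus a sum of three numbers, each determined by one sector alone,
and
\begin{equation}
R_2^q=H(Q,\mu)\,S(k_t,m,\mu,\mu_r)\,\bigl[C_q(k_t,m,\mu,E/\mu_r)\bigr]^2~.
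\label{eq:R2}
\end{equation}
Here $E=Q/2$, and $\mu_r$ is the scale that separates soft and collinear modes
in rapidity~\cite{rap}. Only the collinear factor $C_q$ depends on the primary
flavour. It depends on $E$ only through $E/\mu_r$, because a boost along the
jet multiplies energies and divides small angles by the same number. This
preserves the angular ordering and every $\min(E_i,E_j)\theta_{ij}$. Now
$\rho=(C_b/C_d)^2$ is physical, so it is independent of $\mu$ and $\mu_r$. It
is therefore independent of $E$, and setting $\mu=k_t$ gives the first
relation in \eq{eq:rho}.

For three-jet events let $k_3$ be the value of $Q\sqrt{y_{ij}}$ at which the
extra jet is frozen, and divide the sample at $k_0=k_t\,y_c^{-1/4}$. For
$k_3>k_0$ the quark, antiquark and gluon define three separate collinear
sectors, up to powers of $k_t/k_0$. Their hard, soft and gluon factors are the
same for $b$ and $d$. Since $C_b/C_d$ does not depend on the jet energy, these
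events cancel in $R_3^b-\rho R_3^d$. For $k_3<k_0$ the two-jet modes apply and
give $H(S'C_q^2+2S\,C_qC_q')$, where a prime means that the sector freezes
exactly one jet. The term with $S'$ cancels as well, leaving
\begin{equation}
R_3^b-\rho R_3^d=2R_2^b\left(\frac{C_b'}{C_b}-\frac{C_d'}{C_d}\right)~.
\end{equation}
The left-hand side contains neither $k_0$ nor $\mu_r$. The bracket therefore
has a limit for $k_0/k_t\to\infty$, and it is independent of $E$ by the same
boost argument. This is the second relation.

At one loop we need the quasi-collinear emission probability~\cite{CDT}. For a
quark with energy fraction $x=1-\xb$ and a gluon at relative angle $\theta$,
\begin{equation}
dP=\frac{C_Fa}{2}\,\frac{dx\,d\theta^2}{\theta^2+\theta_0^2}
\left[\frac{1+x^2}{\xb}-\frac{2x}{\xb}\,
\frac{\theta_0^2}{\theta^2+\theta_0^2}\right]~,\qquad\theta_0=\frac{m}{xE}~.
\label{eq:dP}
\end{equation}
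The gluon is resolved if $\min(x,\xb)E\theta>k_t$. We subtract \eq{eq:dP} from
its massless limit, integrate over this region in both jets, and use
$R_2+R_3=1+{\cal O}(a^2)$. This gives $\rho=1+C_Faf+{\cal O}(a^2)$ and
$\omega=C_Faf+{\cal O}(a^2)$, with
\begin{equation}
f(\xi)=\int_0^1dx\left[\frac{1+x^2}{\xb}\ln(1+c)
+\frac{2x}{\xb}\frac{c}{1+c}\right]~,\qquad
c=\xi\,\frac{\min(x,\xb)^2}{x^2}~.
\label{eq:fint}
\end{equation}
Put $\ell=\ln(1+\xi)$, $\phi=\arctan\sqrt\xi$ and $\bar\xi=\xi/(1+\xi)$. The
range $x<1/2$ gives $(2\ln2-5/8)\ell+(2\ln2-1)\bar\xi$. For $x>1/2$ we
substitute $t=\xb/x$ and use
\[
2\int_0^1dt\,\frac{\ln(1+\xi t^2)}{t(1+t)}=\frac{\ell^2}{2}+2\phi^2-2\ell\ln2~,
\]
which is verified by differentiating in $\xi$. The rest of the integrand is
rational after an integration by parts, and we find
\begin{equation}
f(\xi)=\frac{\ell^2}{2}+2\phi^2-\frac{2\sqrt\xi\,\phi}{(1+\xi)^2}
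+\bar\xi(3-2\bar\xi)\left(\ln2-\frac\ell2\right)
+\bar\xi\left(2\ln2-\frac32\right)~.
\label{eq:f}
\end{equation}

Expanded in $a(Q)$, a term $a^n(k_t)$ generates $a^{n+j}\ln^jy_c$. Thus
\eq{eq:f} gives $\ln\rho$ at NNLL. The accuracy rises to N$^3$LL once the
${\cal O}(a^2)$ term is read off from an NLO program, with secondary $b$ quarks
treated alike in both samples. We have not done that extraction. For large
$\xi$, $f\simeq\frac12\ln^2\xi-\frac12\ln\xi$, as also follows from the NLL
branching probability of~\cite{KR}. For small $\xi$,
$f\simeq(5\ln2-\frac32)\xi=1.966\,\xi$, whereas the NLL formula gives
$11\xi/12$, less than half of the effect.

The Durham algorithm does not obey \eq{eq:rho}, because of the recoil effect
known from the massless case~\cite{BMMZ}. Let a collinear pair have
$k=\min(x,\xb)E\theta$. A soft gluon at a larger angle, with transverse
momentum $tk$ and $t<1$, is first merged with the nearer member $i$ of the
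pair. This multiplies $k^2$ by
\[
\kappa^2=1+2t\eta_i|\cos\varphi|+t^2\eta_i^2~,
\]
where $\varphi$ is the relative azimuth. With equal probability $\eta_i$ is $1$
or $\eta=\min(x,\xb)/\max(x,\xb)$. Pairs with $k_t/\kappa<k<k_t$ thus become
resolved. The density of such gluons is
$C_Fa\ln(1/y_c)\,(dt/t)\,d\varphi/2\pi$, and the ${\cal O}(\xi)$ part of
\eq{eq:fint} is $\xi\int_0^1d\eta\,[1+5\eta/(1+\eta)^2]$. Weighting these with
$\kappa^2-1$, we find that at order $\xi$ the Durham two-jet ratio contains the
term $c_D\,\xi\,(C_Fa)^2\ln(1/y_c)$, with
\begin{equation}
c_D=\int_0^1\!d\eta\left[1+\frac{5\eta}{(1+\eta)^2}\right]
\left[\frac{2(1+\eta)}{\pi}+\frac{1+\eta^2}{4}\right]
=\frac{13-10\ln2}{\pi}+5\ln2-\frac{67}{24}=2.61~.
\end{equation}
For $y_c=0.02$ and $\alpha_s=0.118$ this is a $26\%$ correction to the mass
effect, and it is absent in the Cambridge algorithm.

At leading power, then, the Cambridge analysis measures $m_b(k_t)$, with $k_t$
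between $6$ and $9$~GeV for $0.005<y_c<0.01$. The value at $m_Z$ follows by
evolution. Any other observable that probes this scale can do the same job.

\section{Improving the determination of $m_b$: the hemisphere masses}

The mass effect in a jet rate starts at ${\cal O}(\alpha_s)$, so its NNLO
correction requires an ${\cal O}(\alpha_s^3)$ calculation. The invariant masses
$M_1$ and $M_2$ of the two thrust hemispheres depend on the quark mass already
at tree level. They also receive large soft contributions, but these are
additive and become a factor after a Laplace transformation~\cite{CTTW}. We
therefore propose to measure
\begin{equation}
T(N)=\frac{\bigl\langle e^{-\nu(M_1^2+M_2^2)}\bigr\rangle_b}
{\bigl\langle e^{-\nu(M_1^2+M_2^2)}\bigr\rangle_d}~,\qquad
\nu=\frac{N}{Q^2}~,
\label{eq:T}
\end{equation}
for large $N$, treating $z=\nu m^2$ as a quantity of order one. The decay of a
$B$ hadron changes $M_i$ only if a decay product enters the opposite
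hemisphere, which is a power correction.

The factorization theorem for the hemisphere masses~\cite{FHMS,PGHJM,HLS}
states that, at leading power,
\begin{equation}
\frac{1}{\Gamma^q}\frac{d^2\Gamma^q}{dM_1^2\,dM_2^2}
=H\int d\ell_1d\ell_2\,J_q(M_1^2-Q\ell_1)\,J_q(M_2^2-Q\ell_2)\,
S_h(\ell_1,\ell_2)~.
\label{eq:fact}
\end{equation}
The primary mass enters only through the inclusive jet function $J_q$, a fact
used in~\cite{AFHMS} to correct fits of $\alpha_s$. The soft function $S_h$
contains the soft secondary $b$ quarks and the non-perturbative shape
function~\cite{KS}, and is common to both flavours. With
$\tilde J_q=\int dp^2e^{-\nu p^2}J_q(p^2)$, each average in \eq{eq:T} is
$\tilde J_q^2$ times the same factor. Hence
\begin{equation}
T=\left(\frac{\tilde J_b}{\tilde J_d}\right)^2\equiv e^{-2X}~.
\label{eq:X}
\end{equation}
All the Sudakov logarithms cancel. So do the hadronization corrections of order
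$(N\Lambda_{\rm QCD}/Q)^n$ for every $n$, whatever the shape function is.

Write $\tilde J_b=e^{-\nu M^2}(1+aj_b^{(1)}+a^2j_b^{(2)})$ and
$\tilde J_d=1+aj_d^{(1)}+a^2j_d^{(2)}$. Then
\begin{equation}
X=\nu M^2-a\bigl[j_b^{(1)}-j_d^{(1)}\bigr]
-a^2\Bigl[j_b^{(2)}-j_d^{(2)}-\tfrac12\bigl(j_b^{(1)}\bigr)^2
+\tfrac12\bigl(j_d^{(1)}\bigr)^2\Bigr]+{\cal O}(a^3)~.
\label{eq:Xpole}
\end{equation}
Both two-loop jet functions, including the secondary mass effects, are given by
Hoang, Lepenik and Stahlhofen in section~3 and appendix~A of~\cite{HLS}. Thus
\eq{eq:Xpole} fixes the mass dependence at NNLO through Laplace integrals of
known functions.

We now pass to the running mass with the two-loop relation of~\cite{GBGS},
which begins $M^2=m^2[1+\frac a3(8-6\ln(m^2/\mu^2))]$. Define
$\mu_J^2=e^{-\gamma}/\nu$ and $l=\ln(\mu^2/\mu_J^2)$. The function $X$ is
independent of $\mu$, while $da/dl=-\beta_0a^2$ and
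$d\ln m/dl=-a-\gamma_1a^2$, with $\gamma_1=253/72$ for $N_F=5$. Therefore
\begin{equation}
X=z\Bigl\{1+a\,[k_1+2l]+a^2\bigl[k_2+(2+\beta_0)\,l^2
+\bigl(2\gamma_1+(2+\beta_0)k_1+2zk_1'\bigr)\,l\bigr]\Bigr\}~,
\label{eq:XMS}
\end{equation}
where $k_1$ and $k_2$ depend only on $z$.

To find $k_1$ we use the one-loop functions~\cite{FHMS,HLS}
\begin{align}
J_b&=\delta(s)+\frac a3\Bigl[\bigl(2L_M^2+L_M+8-\tfrac{\pi^2}{3}\bigr)\delta(s)
-4(1+L_M){\cal L}_0+8{\cal L}_1
+\frac{s}{(s+M^2)^2}-\frac4s\ln\Bigl(1+\frac{s}{M^2}\Bigr)\Bigr],\nonumber\\
J_d&=\delta(s)+\frac a3\bigl[(7-\pi^2)\delta(s)-3{\cal L}_0+4{\cal L}_1\bigr]~.
\end{align}
Here $s\ge0$ is $p^2$ minus its threshold value, $L_M=\ln(M^2/\mu^2)$ and
${\cal L}_n=[\ln^n(s/\mu^2)/s]_+$. The transforms of ${\cal L}_0$ and
${\cal L}_1$ are $-l$ and $l^2/2+\pi^2/12$. With $L_z=\ln z+\gamma$ we obtain
\begin{equation}
3\bigl[j_b^{(1)}-j_d^{(1)}\bigr]=2L_z^2+L_z+1+\pi^2
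+\int_0^\infty dt\,e^{-zt}\left[\frac{t}{(1+t)^2}-4\,\frac{\ln(1+t)}{t}\right]~.
\label{eq:j1}
\end{equation}
Let $g=e^zE_1(z)=\sum_{n\ge0}z^n(H_n-L_z)/n!$, where $H_n$ are the harmonic
numbers. The transform of $t/(1+t)^2$ is $(1+z)g-1$. That of $\ln(1+t)/t$ has
derivative $-g/z$ and approaches $L_z^2/2+\pi^2/4$ as $z\to0$. It follows that
\eq{eq:j1} equals $\sum_{n\ge1}c_n$, with
\begin{equation}
c_n=\frac{z^n}{n!}\left[\Bigl(n+1+\frac4n\Bigr)(H_n-L_z)-1+\frac{4}{n^2}\right]~.
\label{eq:cn}
\end{equation}
The logarithm of the mass in $c_1=z(9-6L_z)$ is absorbed by the running mass,
and
\begin{equation}
k_1(z)=-\frac13-\frac{1}{3z}\sum_{n\ge2}c_n~.
\label{eq:k1}
\end{equation}
The ${\cal O}(m^2)$ part of the one-loop jet function was studied earlier in
$B$ decays~\cite{CKL}.

\section{Higher orders and renormalons}

We next calculate, at every order in $\alpha_s$, the term of $X$ with the
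highest power of the number of light flavours. As usual we write it as a power
of $\beta_0$ and set $\beta=\beta_0a$. Such terms are known for the massless jet
function and for its heavy-quark limit $z\gg1$~\cite{GM}. Here they are needed
for finite $z$. The result is
\begin{equation}
X=zK-\frac{1}{3\beta_0}\int_0^\infty du\,e^{-u/\beta}
\bigl(e^{5/3}\nu\mu^2\bigr)^u\sum_{n\ge2}B_n(z,u)~,
\label{eq:all}
\end{equation}
where
\begin{align}
K&=1+\frac{2}{\beta_0}\left\{\int_{-\beta}^0\frac{d\epsilon}{\epsilon}
\bigl[F_0(\epsilon)-1\bigr]
+\int_0^\infty\frac{du}{u}\,e^{-u/\beta}
\left[\frac{(e^{5/3}\nu\mu^2)^u}{\Gamma(2+u)}-1\right]\right\}~,
\label{eq:K}\\
F_0(\epsilon)&=\frac{3-2\epsilon}
{9\,\Gamma(3-\epsilon)\Gamma(1+\epsilon)\,{\rm B}(2-\epsilon,2-\epsilon)}
=1-\frac56\epsilon-\frac{35}{36}\epsilon^2
+\Bigl(2\zeta_3-\frac{83}{72}\Bigr)\epsilon^3+\dots~,\\
B_n&=-\mathop{\rm Res}_{w=n}\;
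\frac{2z^w\,\Gamma(-w)\Gamma(2-w)\Gamma(w-u)}{\Gamma(1+u)\Gamma(3-u)}\,
\frac{w(w+1-2u)+(1-u)(4-3u)}{(w+u)(w+u-1)}~,
\label{eq:Bn}
\end{align}
and ${\rm B}$ is Euler's beta function.

To derive it, recall that $J_q$ is the spectral density of the quark propagator
$G$ dressed with two light-like Wilson lines~\cite{BN,HLS}. At tree level
$G=1/(P+m_0^2)$, where $P=-p^2$ and $m_0$ is the bare mass. Since
$G=\int_0^\infty d\nu\,e^{-\nu P}\tilde J$, we obtain $\tilde J$ by the
substitution
\begin{equation}
(P+m_0^2)^{-k}\;\longrightarrow\;e^{-\nu m_0^2}\,\nu^{k-1}/\Gamma(k)~.
\label{eq:rule}
\end{equation}
The $L$-loop term we want comes from one gluon with $L-1$ light-quark bubbles.
In $4-2\epsilon$ dimensions its propagator is proportional to
$1/(-k^2)^{1+h-\epsilon}$, with $h=L\epsilon$. The longitudinal part drops out
by gauge invariance, and the graph joining the two Wilson lines vanishes. With
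a Feynman parameter $x$ for the gluon, the remaining graphs give
\begin{equation}
\delta G=-\frac{C_Fg_0^2}{(4\pi)^{2-\epsilon}}\frac{\Gamma(h)}{\Gamma(1+h-\epsilon)}
\int_0^1\frac{dx\;x^{-\epsilon}\xb^{-h}}{(P+m_0^2/x)^{h}}
\left[\frac{A_1}{P+m_0^2}+\frac{m_0^2A_2}{(P+m_0^2)^2}\right]~,
\label{eq:dG}
\end{equation}
\[
A_1=2(1-\epsilon)x+\frac{4x}{\xb}~,\qquad A_2=4\,[1+(1-\epsilon)\xb]~.
\]
The term $4x/\xb$ comes from the two graphs in which the gluon ends on a Wilson
line. The others come from the self-energy, whose numerator is
$(4-2\epsilon)m_0-2(1-\epsilon)x\,p\!\!\!/$. For $m_0=0$, $h=\epsilon$ and
$\mu=\mu_J$, \eq{eq:dG} gives the known massless term
$\frac a3(4/\epsilon^2+3/\epsilon+7-2\pi^2/3)$.

Consider first the order $m_0^2$. The $P$ dependence of the integrand becomes
$A_1P^{-1-h}+m_0^2(A_2-A_1-hA_1/x)P^{-2-h}$. We transform it, multiply by
$e^{\nu m_0^2}$ and subtract the massless term. What remains is
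$\nu^{1+h}m_0^2\,I/\Gamma(2+h)$, with
\begin{equation}
I(\epsilon,h)=\int_0^1dx\,x^{-\epsilon}\xb^{-h}
\Bigl[A_2-h\frac{\xb}{x}A_1\Bigr]
=\int_0^1dx\,x^{-\epsilon}\xb^{-h}
\bigl[4(1-h)+2(1-\epsilon)(2-h)\xb\bigr]~.
\label{eq:I}
\end{equation}
In four dimensions the factors $1-h$ and $2-h$ cancel both infrared poles
exactly, so that $I(0,h)=6$ for all $h$. We also need
$I(\epsilon,0)=4(3-2\epsilon)/[(1-\epsilon)(2-\epsilon)]$.

After charge renormalization each bubble supplies a factor
$D\mu^{2\epsilon}\beta/(\epsilon+\beta)$, where
$D=6e^{\gamma\epsilon}\Gamma(1+\epsilon){\rm B}(2-\epsilon,2-\epsilon)
=1+5\epsilon/3+\dots$. The coefficient of $\nu m_0^2$ in $X$ is therefore
\begin{equation}
1+\frac{2}{\beta_0}\sum_{L\ge1}\frac{F(\epsilon,L\epsilon)}{L}
\left(\frac{\beta}{\epsilon+\beta}\right)^L,\qquad
F(\epsilon,h)=\frac{e^{\gamma\epsilon}D^{h/\epsilon-1}(\nu\mu^2)^h\,I(\epsilon,h)}
{6\,(1+h)\,\Gamma(1+h-\epsilon)}~.
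\end{equation}
For any $F$ regular at the origin with $F(0,0)=1$, the minimally subtracted sum
over $L$ is~\cite{PMP}
\[
\int_{-\beta}^0\frac{d\epsilon}{\epsilon}\,[F(\epsilon,0)-1]
+\int_0^\infty\frac{du}{u}\,e^{-u/\beta}\,[F(0,u)-1]~.
\]
This gives \eq{eq:K}. The subtracted poles must be those of the mass
renormalization. They are, since $aF_0(-\beta)$ is the known large-$\beta_0$
mass anomalous dimension~\cite{PMP}.

The higher powers of $z$ are ultraviolet finite, and we may set $\epsilon=0$ and
$h=u$. In \eq{eq:dG} we insert
\[
\Bigl(P+\frac{m^2}{x}\Bigr)^{-u}=\int\frac{dw}{2\pi i}\,
\frac{\Gamma(-w)\Gamma(u+w)}{\Gamma(u)}
\Bigl(\frac{m^2\xb}{x}\Bigr)^w(P+m^2)^{-u-w}
\]
and apply \eq{eq:rule}. The $x$ integrals are beta functions. After the shift
$w\to w-1$ in the $A_2$ term, the integrand of $e^z\delta\tilde J_b$ is
$\frac a3\nu^u$ times
\[
-\frac{z^w\,\Gamma(-w)\Gamma(2-w)\Gamma(w-u)}{\Gamma(1+u)\Gamma(3-u)(w+u)}
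\left[2w+8-6u-\frac{w\,(8-8u+4w)}{w+u-1}\right]~.
\]
Combining the terms and closing the contour to the right gives \eq{eq:Bn}.

There are two checks on this expression. The pole at $w=1$ gives
$-6z/[u\Gamma(2+u)]$, in agreement with \eq{eq:I}. At $u=0$ the function in
\eq{eq:Bn} becomes $\pi^2z^w(w+1+4/w)/[\Gamma(1+w)\sin^2\pi w]$. Hence
$B_n(z,0)=c_n$ for every $n\ge2$, which reproduces \eq{eq:cn} independently.

The Borel transform in \eq{eq:K} is an entire function, so the coefficient of
$m^2$ has {\it no renormalons} in this limit. For $u\ge0$, $B_n$ can be singular
only at integers $u\ge n$, and the sum over $n$ converges factorially. The
first singularity of \eq{eq:all} is thus that of
\begin{equation}
B_2=-\frac{z^2}{\Gamma(3+u)}\left\{(5-3u)\Bigl[L_z+\gamma+\psi(2-u)-\frac32
-\frac{1}{1+u}-\frac{1}{2+u}\Bigr]+\frac{5-2u}{2-u}\right\}~,
\label{eq:B2}
\end{equation}
namely $-z^2/[12(2-u)]$. The resulting ambiguity of $X$ is of order
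$(\nu m\Lambda_{\rm QCD})^4$. In particular, the $u=1$ renormalon of each
separate jet function cancels in the ratio for all values of the mass.

Expanding Eqs.~(\ref{eq:K}) and (\ref{eq:B2}) at $\mu=\mu_J$ we obtain
\begin{align}
K&=1-\frac a3+\Bigl(\frac{29}{12}-\frac{\pi^2}{6}\Bigr)\beta_0a^2
+\Bigl(\frac{8\zeta_3}{3}-\frac{2\pi^2}{9}-\frac{185}{324}\Bigr)\beta_0^2a^3+\dots
\nonumber\\
&=1-0.33\,a+1.48\,a^2+1.62\,a^3+\dots\qquad(N_F=5)~,\\
k_2\big|_{\beta_0}&=\beta_0\left[\frac{29}{12}-\frac{\pi^2}{6}
+z\Bigl(\frac{65}{24}-\frac{5\pi^2}{36}-\frac{13}{36}L_z\Bigr)
+{\cal O}(z^2L_z)\right]~.
\label{eq:k2}
\end{align}

\section{Theoretical uncertainty of the extracted mass}

The errors in this section are conventional estimates, not bounds. We take
$N=100$, for which $\mu_J=6.8$~GeV is close to the scale probed by the
Cambridge analysis. As in~\cite{RSB} we use $\alpha_s(m_Z)=0.118$ and
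$m_b(m_Z)=2.83$~GeV. Table~\ref{tab} lists the values of \eq{eq:XMS}. They give
$T\simeq0.72$, an effect of $28\%$, to be compared with $3$--$4\%$ in the
three-jet ratio. A change of $1\%$ in $X$ corresponds to about $14$~MeV in
$m_b(m_Z)$.

\begin{table}[t]
\begin{center}
\begin{tabular}{cccccc}
\hline
$\mu$ & $\alpha_s(\mu)$ & $m_b(\mu)$ [GeV] & LO & NLO & NNLO\\
\hline
$\mu_J/2$ & 0.239 & 4.29 & 0.222 & 0.161 & $0.165+0.0013\,k_2$\\
$\mu_J$   & 0.196 & 3.80 & 0.174 & 0.166 & $0.166+0.0007\,k_2$\\
$2\mu_J$  & 0.166 & 3.45 & 0.143 & 0.159 & $0.164+0.0004\,k_2$\\
\hline
\end{tabular}
\end{center}
\caption{$X=-\frac12\ln T$ at $N=100$, with five-flavour running.\label{tab}}
\end{table}

At NLO the half-width of the range $\mu_J/2<\mu<2\mu_J$ is about $\pm30$~MeV in
$m_b(m_Z)$. The $\pm50$~MeV of~\cite{RSB} refers to a wider range of $\mu$, so
these two numbers are not directly comparable.

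We have not evaluated the complete integrals $j_q^{(2)}$, which requires a
numerical integration of the results of~\cite{HLS}. \eq{eq:k2} gives the
estimate $k_2\simeq2$. With this value the NNLO term shifts the extracted mass
by $12$~MeV, and the scale dependence falls to about $\pm15$~MeV. For any
constant $|k_2|\le4$ it is at most about $\pm20$~MeV. The $a^3$ term of $K$
amounts to less than $1$~MeV.

\eq{eq:fact} neglects terms of order $1/N$. A flavour-dependent term with a
logarithmic enhancement arises when the quark or antiquark is soft. Each has
probability $\frac12C_Fa\,dk^+dk^-/(Qk^+)$, where $k^\pm$ are its light-cone
momenta and $k^+k^->m^2$. It adds $Q\min(k^+,k^-)$ to $M_1^2+M_2^2$, whereas the
jet function assigns it $Qk^+$. Integrating this mismatch over the region
$k^+k^-<m^2$, which only a light quark can reach, we find
\begin{equation}
\delta\ln T=-\frac{C_Fa}{N}\left[2\int_0^b\frac{dt}{t}(1-e^{-t})-1+e^{-b}
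-b^2\int_b^\infty\frac{dt}{t^2}\,e^{-t}\right]~,\qquad b=\frac{Nm}{Q}~.
\end{equation}
At $N=100$ this is $-0.0025$, or about $10$~MeV. The complete power terms
through ${\cal O}(\alpha_s^2)$ can be added by matching to the calculations
of~\cite{NLO}.

Non-perturbative terms of order $\Lambda_{\rm QCD}/Q$, with no factor of $N$, may
survive in $\ln T$. So may terms of order $\nu\Lambda_{\rm QCD}^2$ that the bubble
chain does not detect. With unit coefficients and $\Lambda_{\rm QCD}=0.3$~GeV they
would correspond to about $15$ and $5$~MeV. Detector resolution, tagging biases
and the neutrinos from $B$ decays need a separate experimental study.

\section{Conclusions}

At small $y_c$ the mass dependence of the Cambridge two- and three-jet rates is
contained, to all orders, in two functions of $m_b/k_t$ and $\alpha_s(k_t)$.
This takes the two-jet ratio from NLL to NNLL in closed form, and identifies
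the scale at which the mass is measured. The Durham algorithm lacks this
property.

The hemisphere-mass ratio $T(N)$ measures the mass at the same scale and
addresses both theoretical limitations of the three-jet method. Its NNLO
correction needs no new loop calculation, and the shape function cancels
without recourse to a hadronization model. Its large-$\beta_0$ series has small
coefficients and no renormalon below $u=2$. Our estimates point to a
theoretical error of a few tens of MeV, against the $120$ and $190$~MeV assigned
to theory and hadronization in the Cambridge measurement. We have not extracted
a new value of $m_b$. That requires the numerical value of $k_2$ and a
measurement of $T(N)$.

\begin{thebibliography}{99}
\bibitem{BRS} M.~Bilenky, G.~Rodrigo and A.~Santamaria,
Nucl. Phys. B439 (1995) 505.
\bibitem{NLO} G.~Rodrigo, A.~Santamaria and M.~Bilenky,
Phys. Rev. Lett. 79 (1997) 193; W.~Bernreuther, A.~Brandenburg and P.~Uwer,
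Phys. Rev. Lett. 79 (1997) 189; P.~Nason and C.~Oleari,
Nucl. Phys. B521 (1998) 237.
\bibitem{RSB} G.~Rodrigo, A.~Santamaria and M.~Bilenky, hep-ph/9812433;
M.~Bilenky et al., Phys. Rev. D60 (1999) 114006.
\bibitem{Cam} Yu.~Dokshitzer, G.~Leder, S.~Moretti and B.~Webber,
JHEP 08 (1997) 001.
\bibitem{DELPHI} DELPHI Coll., Eur. Phys. J. C46 (2006) 569.
\bibitem{DELPHI2} DELPHI Coll., Eur. Phys. J. C55 (2008) 525.
\bibitem{ALEPH} ALEPH Coll., Eur. Phys. J. C18 (2000) 1.
\bibitem{Snowmass} J.~Aparisi et al., arXiv:2203.16994.
\bibitem{BMMZ} A.~Banfi, H.~McAslan, P.~Monni and G.~Zanderighi,
arXiv:1607.03111.
\bibitem{KR} F.~Krauss and G.~Rodrigo, hep-ph/0303038.
\bibitem{PanScales} M.~van Beekveld, S.~Ferrario Ravasio, A.~Soto-Ontoso,
G.~Soyez and R.~Verheyen, arXiv:2605.13953.
\bibitem{MM} A.~Mitov and S.~Moch, hep-ph/0612149;
T.~Becher and K.~Melnikov, arXiv:0704.3582.
\bibitem{SCETm} A.~Leibovich, Z.~Ligeti and M.~Wise, hep-ph/0303099;
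P.~Pietrulewicz, D.~Samitz, A.~Spiering and F.~Tackmann, arXiv:1703.09702.
\bibitem{rap} T.~Becher and M.~Neubert, arXiv:1007.4005;
J.-Y.~Chiu, A.~Jain, D.~Neill and I.~Rothstein, arXiv:1202.0814.
\bibitem{CDT} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi,
Phys. Lett. B500 (2001) 149.
\bibitem{CTTW} S.~Catani, L.~Trentadue, G.~Turnock and B.~Webber,
Nucl. Phys. B407 (1993) 3.
\bibitem{FHMS} S.~Fleming, A.~Hoang, S.~Mantry and I.~Stewart,
hep-ph/0703207 and arXiv:0711.2079.
\bibitem{PGHJM} P.~Pietrulewicz, S.~Gritschacher, A.~Hoang, I.~Jemos and
V.~Mateu, arXiv:1405.4860.
\bibitem{HLS} A.~Hoang, C.~Lepenik and M.~Stahlhofen, arXiv:1904.12839.
\bibitem{AFHMS} R.~Abbate, M.~Fickinger, A.~Hoang, V.~Mateu and I.~Stewart,
Phys. Rev. D83 (2011) 074021.
\bibitem{KS} G.~Korchemsky and G.~Sterman, hep-ph/9902341.
\bibitem{GBGS} N.~Gray, D.~Broadhurst, W.~Grafe and K.~Schilcher,
Z. Phys. C48 (1990) 673.
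\bibitem{CKL} J.~Chay, C.~Kim and A.~Leibovich, hep-ph/0505030.
\bibitem{GM} N.~Gracia and V.~Mateu, arXiv:2104.13942, and references therein.
\bibitem{BN} T.~Becher and M.~Neubert, hep-ph/0603140.
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual,
Commun. Math. Phys. 95 (1984) 277; D.~Broadhurst, Z. Phys. C58 (1993) 339;
A.~Grozin, {\it Heavy Quark Effective Theory} (Springer, 2004), chapter~8.
\end{thebibliography}

\end{document}
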